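\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb,shuffle}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\begin{document}
\title[Incompleteness of the shuffle, stuffle and duality relations]
{Incompleteness of the shuffle, stuffle and duality relations of iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regularized double shuffle relation and the duality relation do
not generate all linear relations among iterated integrals on
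$\mathbb{P}^{1}\setminus\{0,1,\infty,z\}$, even if every relation among multiple
zeta values is added. A relation is missing in weight $17$, and at least
$c\,2^{k}/k$ independent relations are missing in every large weight $k$. The proof
uses algebraic differential operators of higher weight, obtained by letting the
Grothendieck--Teichm\"uller Lie algebra act on one half of the four-punctured sphere.
\end{abstract}
\maketitle

\section{Introduction}

A central problem about the multiple zeta values (MZVs)
\[
\zeta(k_{1},\ldots,k_{d})=\sum_{0<m_{1}<\cdots<m_{d}}m_{1}^{-k_{1}}\cdots m_{d}^{-k_{d}}
\qquad(k_{d}>1)
\]
is to find a complete system of relations. Ihara, Kaneko and Zagier \cite{IKZ}
conjectured that the regularized double shuffle relation is such a system. Hirose
and Sato \cite{HS2} proposed another one, the confluence relation, which comes from
identities between functions of a variable $z$.

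To describe these functions, let $\A=\Q\langle e_{0},e_{1},e_{z}\rangle$, graded by
the length of words, which we call the weight. Let $\A^{1}$ be the span of the words
not beginning with $e_{0}$, and $\A^{0}$ the span of those which moreover do not end
with $e_{1}$. A subscript $\{0,1\}$ or $\{0,z\}$ restricts the letters. For
$z\in\mathbb{C}\setminus[0,1]$, define a linear map $L$ on $\A^{0}$ by
\[
L(e_{a_{1}}\cdots e_{a_{k}})=\int_{0<t_{1}<\cdots<t_{k}<1}\prod_{j=1}^{k}\frac{dt_{j}}{t_{j}-a_{j}}.
\]
Up to sign, words in $\A_{\{0,1\}}^{0}$ give the MZVs and words in $\A_{\{0,z\}}^{0}$
give the multiple polylogarithms in the single variable $1/z$. The shuffle, stuffle
and duality relations \cite{BBBL,HIST,HS1} read
\begin{align*}
L(u\shuffle v) & =L(u)L(v) &  & (u,v\in\A^{0}),\\
L(u*v) & =L(u)L(v) &  & (u\in\A_{\{0,1\}}^{0},\ v\in\A^{0}),\\
L(\tau_{z}(u)) & =L(u) &  & (u\in\A^{0}).
\end{align*}
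(We recall $*$ and $\tau_{z}$ in Sections \ref{sec:stuffle} and \ref{sec:duality}.)
One also has \cite{HIST}
\begin{equation}
\frac{d}{dz}L(w)=\frac{L(\partial_{z,0}w)}{z}+\frac{L(\partial_{z,1}w)}{z-1}\label{eq:diff}
\end{equation}
for certain operators $\partial_{z,c}$ on $\A^{0}$ which delete one letter. In
\cite{HS1}, Hirose and Sato showed that these operators are derivations for both
products and commute with $\tau_{z}$. Hence the three relations can be proved by
repeated differentiation. Letting $z\to1$, they deduced that the confluence relation
implies the regularized double shuffle and duality relations of MZVs \cite{HS2}.

The confluence relation is equivalent to the pentagon equation \cite{F2}, and it is
now known to give all relations among motivic MZVs. This follows from Brown's theorem
\cite{Br} and the recent proof of the Deligne--Drinfeld conjecture \cite{OA,Wi}, and
Hirose \cite{H} gave a direct argument. Whether the double shuffle relation, with or
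without duality, is equally strong remains open; see \cite{EF2,KM} for recent work.

This leads to the converse of the implication above: do the three relations yield
every linear relation among the functions $L(w)$, at least when the relations among
the constants are granted? We prove that they do not.

Let $\R_{k}$ be the space of $w\in\A^{0}$ of weight $k$ such that $L(w)$ vanishes
identically. Let $\N_{k}$ be the span of the following elements of weight $k$, where
$u$ and $v$ are non-empty words:
\[
u\shuffle v\quad(u,v\in\A),\qquad u*v\quad(u\in\A_{\{0,1\}}^{1},\ v\in\A^{1}),\qquad
u-\tau_{z}(u)\quad(u\in\A),\qquad u\quad(u\in\A_{\{0,1\}}).
\]
For $k\geq2$, shuffle regularization changes a word only by shuffle products. So
$\N_{k}$ contains the weight $k$ part of the ideal generated by the regularized double
shuffle relation, the duality relation, all relations among MZVs, and all relations of
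lower weight. Finally, let $\T_{k,r}$ be the span of the words of weight $k$ in which
one of the three letters occurs at most $r$ times.

\begin{thm*}
\
\begin{enumerate}
\item $\R_{17}$ is not contained in $\N_{17}$.
\item For every $r\geq0$ there is a constant $c_{r}>0$ such that, for all large $k$,
\[
\dim\,\R_{k}\big/\bigl(\R_{k}\cap(\N_{k}+\T_{k,r})\bigr)\ \geq\ c_{r}\,2^{k}/k.
\]
\end{enumerate}
\end{thm*}

Thus the analogue of the Ihara--Kaneko--Zagier conjecture for four punctures is
false, even with duality. It cannot be repaired by adding finitely many relations,
nor by adding all relations of bounded depth or of bounded degree in $e_{z}$. For
comparison, the algebra of multiple polylogarithms in one variable has about
$2^{k}/k$ generators in weight $k$. The theorem also shows that one cannot derive the
confluence relation from the three relations by deriving all the underlying
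identities in $z$.

We do not settle the conjecture for the MZVs themselves. We also make no claim about
relations that pass through other configurations of points, such as the stuffle
relation at $1-z$, and we do not know whether the weight $17$ is minimal.

The idea of the proof is the following. A curve separating $\{1,z\}$ from
$\{0,\infty\}$ cuts the sphere into two pairs of pants. An element $\eta$ of the
Grothendieck--Teichm\"uller Lie algebra normally acts on both of them at once. We
show that, for a commutator $\eta$, each half of this action separately gives a
derivation for $\shuffle$ and $*$, and that $\tau_{z}$ exchanges the halves. The
bracket of $\partial_{z,0}+\partial_{z,1}$ with both halves is then compatible with
all three relations, but not with the kernel of $L$.

Our operators have the shape of the infinitesimal form of Goncharov's coaction
\cite{Go}. Attaching derivations to the pieces of a pants decomposition is a device
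from Kashiwara--Vergne theory \cite{AT,AKKN}. We rely on theorems of Racinet, Furusho,
Alekseev--Torossian and Brown, stated in Section \ref{sec:basic}. An earlier
incompleteness result is due to Zhao \cite{Zh}. He showed that the standard relations
do not suffice at fourth roots of unity, and found further relations by means of
M\"obius transformations.

Section \ref{sec:basic} defines the operators. Sections \ref{sec:shuffle},
\ref{sec:stuffle} and \ref{sec:duality} establish their compatibility with the shuffle
product (Theorem \ref{thm:shuffle}), the stuffle product (Theorem \ref{thm:stuffle})
and duality (Theorem \ref{thm:duality}). In Section \ref{sec:application} we obtain
the theorem above from the more precise Theorem \ref{thm:main}.

\section{\label{sec:basic}Basic settings}

\subsection{Differential operators of higher weight}

Let $V=\Q\langle X_{0},X_{1},X_{z}\rangle$, paired with $\A$ so that the words
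$X_{a_{1}}\cdots X_{a_{k}}$ and $e_{a_{1}}\cdots e_{a_{k}}$ form dual bases. Let
$\mathfrak{l}\subset V$ be the free Lie algebra on the three letters, and put
$X_{\infty}=-X_{0}-X_{1}-X_{z}$. We write $(X_{c})$ for the two-sided ideal of $V$
generated by $X_{c}$.

\begin{defn}
A \emph{system} is a quadruple $\chi=(\chi_{0},\chi_{1},\chi_{z},\chi_{\infty})\in\mathfrak{l}^{4}$
with $\sum_{a}[\chi_{a},X_{a}]=0$, taken modulo the quadruples $(f,f,f,f)$. For a
representative $\chi$, let $\delta_{\chi}$ be the derivation of $V$ with
$\delta_{\chi}X_{a}=[\chi_{a},X_{a}]$ for all four $a$. Put
\[
s_{\chi}(f)=\delta_{\chi}f-\chi_{0}f+f\chi_{1}\quad(f\in V),\qquad
\Lambda_{\chi}=s_{\chi}(1)=\chi_{1}-\chi_{0},
\]
and let $\partial_{\chi}:\A\to\A$ be the transpose of $s_{\chi}$.
\end{defn}

The objects $s_{\chi}$, $\Lambda_{\chi}$ and $\partial_{\chi}$ do not depend on the
representative. With $(a_{0},a_{k+1})=(0,1)$,
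\[
\partial_{\chi}(e_{a_{1}}\cdots e_{a_{k}})=\sum_{1\leq i\leq j\leq k}
\langle\chi_{a_{j+1}}-\chi_{a_{i-1}},\,e_{a_{i}}\cdots e_{a_{j}}\rangle\,
e_{a_{1}}\cdots e_{a_{i-1}}e_{a_{j+1}}\cdots e_{a_{k}}.
\]
The constant term of $\partial_{\chi}w$ is $\langle\Lambda_{\chi},w\rangle$. Since
$s_{\chi}$ preserves $X_{0}V$, the operator $\partial_{\chi}$ preserves $\A^{1}$, and
hence also $\A_{\{0,1\}}^{1}$.

Systems form a graded Lie algebra under
\begin{equation}
[\chi,\chi']_{a}=\delta_{\chi}\chi'_{a}-\delta_{\chi'}\chi_{a}-[\chi_{a},\chi'_{a}].\label{eq:bracket}
\end{equation}
Indeed, this is the bracket of the elements $(\delta_{\chi},-\chi)$ in
$\operatorname{Der}(\mathfrak{l})\ltimes\mathfrak{l}^{4}$, and the quadruples
$(f,f,f,f)$ form an ideal among them. One has $s_{[\chi,\chi']}=[s_{\chi},s_{\chi'}]$.

\begin{lem}\label{lem:ideal}
Let $c\in\{0,1,z\}$ and $d\geq1$. The systems having a representative with all
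components in $(X_{c})^{d}$ form a Lie ideal.
\end{lem}

\begin{proof}
Every $\delta_{\chi}$ preserves $(X_{c})^{d}$. If all components of $\chi'$ lie in
$(X_{c})^{d}$, then so does $\delta_{\chi'}V$. Now use (\ref{eq:bracket}).
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $f_{1},\dots,f_{p}\in\Q\langle Z_{1},\dots,Z_{p}\rangle$ satisfy
$\sum_{i}[f_{i},Z_{i}]=0$. Then the coefficients of $h=\sum_{i}f_{i}Z_{i}$ are
invariant under cyclic rotation of words. In particular, if $f_{1}=0$, then no $f_{i}$
involves $Z_{1}$.
\end{lem}

\begin{proof}
We also have $h=\sum_{i}Z_{i}f_{i}$. So the coefficients of $wZ_{i}$ and of $Z_{i}w$
in $h$ both equal that of $w$ in $f_{i}$.
\end{proof}

\subsection{The Grothendieck--Teichm\"uller Lie algebra}

Let $\mathfrak{grt}_{1}$ be Drinfeld's graded Lie algebra \cite{Dr}. Its elements are
Lie polynomials $\eta(x_{0},x_{1})$ over $\Q$. Put
$\mathfrak{g}=[\mathfrak{grt}_{1},\mathfrak{grt}_{1}]$. The \emph{depth} of $\eta$ is
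the least degree in $x_{1}$ of a word occurring in $\eta$.

Let $W=\Q\langle y_{1},y_{2},\dots\rangle$, with the coproduct
$\Delta y_{k}=\sum_{i+j=k}y_{i}\otimes y_{j}$, where $y_{0}=1$. We identify $W$ with
$\Q\langle x_{0},x_{1}\rangle/x_{0}\Q\langle x_{0},x_{1}\rangle$ by
\[
y_{k_{1}}\cdots y_{k_{d}}=(-1)^{d}x_{1}x_{0}^{k_{1}-1}\cdots x_{1}x_{0}^{k_{d}-1}.
\]
We use the following known facts, in which $\eta\in\mathfrak{g}$.
\begin{itemize}
\item[(G1)] $\eta(x_{0},x_{1})=-\eta(x_{1},x_{0})$, and
$\eta(x_{0},x_{1})+\eta(x_{1},x_{\infty})+\eta(x_{\infty},x_{0})=0$ for
$x_{\infty}=-x_{0}-x_{1}$.
\item[(G2)] Put $f_{i}=\eta(x_{\infty},x_{i})$. Then $[f_{0},x_{0}]+[f_{1},x_{1}]=0$.
Moreover the \emph{divergence} vanishes: the terms of $f_{0}$ ending in $x_{0}$ and the
terms of $f_{1}$ ending in $x_{1}$ add up to zero modulo cyclic rotation of words.
\item[(G3)] Let $\delta_{\eta}$ be the derivation with $\delta_{\eta}x_{0}=0$ and
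$\delta_{\eta}x_{1}=[\eta,x_{1}]$. Then $f\mapsto\delta_{\eta}f+f\eta$ induces a
coderivation of $(W,\Delta)$.
\item[(G4)] $\mathfrak{g}$ contains a non-zero element of weight $8$, and non-zero
homogeneous elements of arbitrarily large depth.
\end{itemize}
Here (G1) is part of the definition of $\mathfrak{grt}_{1}$. For (G2) see
\cite[Section 4, Theorem 4.1]{AT}: the map $\eta\mapsto(f_{0},f_{1})$ is a
homomorphism from $\mathfrak{grt}_{1}$ to the Kashiwara--Vergne Lie algebra, and the
divergence vanishes on the commutators of the latter. Statement (G3) combines
Furusho's embedding of $\mathfrak{grt}_{1}$ into the double shuffle Lie algebra
\cite{F1} with Racinet's theorem \cite[Proposition 4.3.1]{Ra}; see also
\cite[Theorem 3.10]{EF1}. We have reversed the words of these references, which
changes a homogeneous Lie polynomial only by a sign. Racinet's correction term is
absent because $\eta$ has no term of depth one. Finally, (G4) holds because
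$\mathfrak{grt}_{1}$ contains a free Lie algebra on generators of weights
$3,5,7,\dots$ \cite{Br}, and a bracket of $d$ generators has depth at least $d$.

\subsection{The systems to be used}

Put
\[
t=(0,\,0,\,X_{0}+X_{1},\,X_{0}+X_{1}),\qquad t'=(0,\,X_{1}+X_{z},\,X_{1}+X_{z},\,0).
\]
On $\A^{0}$ these give the operators of \cite{HS1}, namely
$\partial_{t}=\partial_{z,0}+\partial_{z,1}$ and $\partial_{t'}=\partial_{z,1}$.

For $\eta\in\mathfrak{g}$ and $\{a,b\}=\{1,z\}$ or $\{0,\infty\}$, define $\eta^{ab}$ by
\[
(\eta^{ab})_{c}=\begin{cases}
\eta(-X_{a}-X_{b},X_{c}) & c\in\{a,b\},\\
0 & c\notin\{a,b\}.
\end{cases}
\]
This is a system by (G2). We denote by $\mathfrak{e}$ the Lie algebra generated by $t$,
$t'$ and all $\eta^{1z}$, $\eta^{0\infty}$ with $\eta\in\mathfrak{g}$.

\begin{lem}\label{lem:halves}
We have $[\eta^{1z},\eta^{0\infty}]=0$. If $\eta$ has depth at least $d$, the
components of $\eta^{1z}$ lie in $(X_{1})^{d}\cap(X_{z})^{d}$, and those of
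$\eta^{0\infty}$ lie in $(X_{0})^{d}$.
\end{lem}

\begin{proof}
The derivation of $\eta^{1z}$ kills $X_{0}$ and $X_{\infty}$, hence the components of
$\eta^{0\infty}$, and vice versa. So all terms of (\ref{eq:bracket}) vanish. Next,
$(\eta^{ab})_{a}\in(X_{a})^{d}$ by the definition of depth, and (G1) gives
$(\eta^{ab})_{b}=(\eta^{ab})_{a}-\eta(X_{b},X_{a})\in(X_{a})^{d}$.
\end{proof}

\section{\label{sec:shuffle}Higher differential formula for the shuffle product}

The shuffle product is the transpose of the coproduct of $V$ for which the $X_{a}$
are primitive.

\begin{thm}\label{thm:shuffle}
For every system $\chi$ and $u,v\in\A$,
\[
\partial_{\chi}(u\shuffle v)=(\partial_{\chi}u)\shuffle v+u\shuffle(\partial_{\chi}v).
\]
\end{thm}

\begin{proof}
The derivation $\delta_{\chi}$ sends the generators to primitive elements, so it is a
coderivation. Left and right multiplications by primitive elements are coderivations
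too. Hence so is $s_{\chi}$.
\end{proof}

\section{\label{sec:stuffle}Higher differential formula for the stuffle product}

In this section the indices $a,b,c$, with or without subscripts, run over $\{1,z\}$.

\subsection{Description of the stuffle product by idempotents}

The algebra $\A^{1}$ is freely generated by the elements
$\varepsilon_{k,a}=-e_{a}e_{0}^{k-1}$ $(k\geq1)$. By \cite[Proposition 5]{HS1}, the
stuffle product $\A_{\{0,1\}}^{1}\times\A^{1}\to\A^{1}$ is determined by $u*1=u$,
$1*v=v$ and
\begin{equation}
\varepsilon_{k,1}u*\varepsilon_{l,b}v=\varepsilon_{k,b}(u*\varepsilon_{l,b}v)
+\varepsilon_{l,b}(\varepsilon_{k,1}u*v)+\varepsilon_{k+l,b}(u*v).\label{eq:stuffle}
\end{equation}

Let $\widetilde{W}$ be the algebra obtained from $W$ by freely adjoining an idempotent
$P_{1}$, and put $P_{z}=1-P_{1}$. It has the basis
$P_{a_{1}}y_{k_{1}}P_{a_{2}}\cdots y_{k_{d}}P_{a_{d+1}}$ $(d\geq0,\ k_{i}\geq1)$.
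Extend $\Delta$ to an algebra homomorphism
\[
\Delta:\widetilde{W}\to W\otimes\widetilde{W},\qquad\Delta P_{a}=1\otimes P_{a}.
\]
Define linear maps $\br{a}{\cdot}{b}:V\to P_{a}\widetilde{W}P_{b}$ by
\begin{equation}
\br{a}{X_{0}^{k-1}}{b}=-P_{a}y_{k}P_{b},\qquad
\br{a}{fX_{c}f'}{b}=\br{a}{f}{c}\br{c}{f'}{b}.\label{eq:braket}
\end{equation}
We identify $V/X_{0}V$, the graded dual of $\A^{1}$, with $M=\widetilde{W}P_{1}$ by
$1\mapsto P_{1}$ and $X_{a}f\mapsto\br{a}{f}{1}$. Then the elements
$P_{a_{1}}y_{k_{1}}\cdots P_{a_{d}}y_{k_{d}}P_{1}$ form the basis dual to the
$\varepsilon_{k_{1},a_{1}}\cdots\varepsilon_{k_{d},a_{d}}$. In the same way $W$ is the
graded dual of $\A_{\{0,1\}}^{1}$.

\begin{prop}\label{prop:transpose}
The map $\Delta:M\to W\otimes M$ is the transpose of $*$.
\end{prop}

\begin{proof}
For $w\in M$ and $n\geq1$ we have
$\Delta(P_{b}y_{n}w)=\sum_{k+l=n}(y_{k}\otimes P_{b}y_{l})\Delta w$. The terms with
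$l=0$, with $k=0$, and with $k,l>0$ correspond to the three terms of
(\ref{eq:stuffle}). When the second argument of $*$ is $1$, only the term with $l=0$
and $b=1$ contributes; when the first argument is $1$, only the term with $k=0$ does.
The claim follows by induction on the weight.
\end{proof}

Let $\chi$ be a system, represented with $\chi_{0}=0$. Write
$\chi_{b}\equiv\sum_{a}X_{a}\chi_{b}^{a}$ modulo $X_{0}V$. Define an element
$m_{\chi}\in\widetilde{W}$ and a derivation $D_{\chi}$ of $\widetilde{W}$ by
\begin{equation}
m_{\chi}=\sum_{a,b}\br{a}{\chi_{b}^{a}}{b},\qquad D_{\chi}P_{a}=0,\qquad
D_{\chi}y_{k}=\sum_{a,b}\br{a}{\chi_{a}X_{0}^{k-1}-X_{0}^{k-1}\chi_{b}}{b}.\label{eq:mD}
\end{equation}

\begin{lem}\label{lem:sDm}
For $w\in M$ we have $s_{\chi}(w)=D_{\chi}w+m_{\chi}w$.
\end{lem}

\begin{proof}
The identity
\[
D_{\chi}\br{a}{f}{b}=\br{a}{\delta_{\chi}f-\chi_{a}f+f\chi_{b}}{b}
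\]
holds for powers of $X_{0}$ by definition. By (\ref{eq:braket}) it passes from $f$ and
$f'$ to $fX_{c}f'$, so it holds for all $f$. Now
\[
s_{\chi}(X_{a}f)=\chi_{a}X_{a}f+X_{a}(\delta_{\chi}f-\chi_{a}f+f\chi_{1}),
\]
and the two terms are identified with $m_{\chi}\br{a}{f}{1}$ and
$D_{\chi}\br{a}{f}{1}$. Finally, $s_{\chi}(1)=\chi_{1}$ is identified with
$m_{\chi}P_{1}$.
\end{proof}

\subsection{The derivation property}

\begin{thm}\label{thm:stuffle}
For $\chi\in\mathfrak{e}$, $u\in\A_{\{0,1\}}^{1}$ and $v\in\A^{1}$,
\[
\partial_{\chi}(u*v)=(\partial_{\chi}u)*v+u*(\partial_{\chi}v).
\]
\end{thm}

\begin{proof}
The property is stable under commutators, so we may assume that $\chi$ is one of the
generators of $\mathfrak{e}$, with $\eta$ homogeneous. Write $D=D_{\chi}$ and
$m=m_{\chi}$. It suffices to find a derivation $D'$ of $W$ and $m'\in W$ such that
\begin{equation}
\Delta Dy_{k}=(D'\otimes1+1\otimes D)\Delta y_{k}\quad(k\geq1),\qquad
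\Delta m=m'\otimes1+1\otimes m.\label{eq:goal}
\end{equation}
Indeed, the first identity is trivially true with $P_{a}$ in place of $y_{k}$, so it
extends to $\widetilde{W}$ by the Leibniz rule. Lemma \ref{lem:sDm} then gives
$\Delta s_{\chi}=(s'\otimes1+1\otimes s_{\chi})\Delta$ on $M$, where
$s'(w)=D'w+m'w$. By Proposition \ref{prop:transpose},
$\partial_{\chi}(u*v)=(\partial'u)*v+u*(\partial_{\chi}v)$ for the transpose
$\partial'$ of $s'$. Taking $v=1$ shows that $\partial'u=\partial_{\chi}u$.

\emph{The case $\chi=t'$.} Formula (\ref{eq:mD}) gives $m=-y_{1}$ and
$Dy_{k}=[y_{1},y_{k}]$. As $y_{1}$ is primitive, (\ref{eq:goal}) holds with
$D'=\ad y_{1}$ and $m'=-y_{1}$.

\emph{The case $\chi=t$.} Here $m=-P_{1}y_{1}P_{z}$ and
\[
Dy_{k}=[y_{k+1},P_{z}]-y_{k}P_{1}y_{1}P_{z}+P_{z}y_{1}P_{1}y_{k}.
\]
The right-hand side vanishes for $k=0$. Hence the series
$Y=\sum_{k\geq0}y_{k}q^{k}$ satisfies
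\[
DY=q^{-1}[Y,P_{z}]-YP_{1}y_{1}P_{z}+P_{z}y_{1}P_{1}Y.
\]
We have $\Delta Y=Y\otimes Y$. Since $P_{1}P_{z}=P_{z}P_{1}=0$, we also have
$\Delta f=1\otimes f$ for $f=P_{z}$, $P_{1}y_{1}P_{z}$ and $P_{z}y_{1}P_{1}$. So
(\ref{eq:goal}) holds with $D'=0$ and $m'=0$.

\emph{The case $\chi=\eta^{0\infty}$.} By (G1), the representative with $\chi_{0}=0$
has $\chi_{1}=\chi_{z}=\eta(X_{0},X_{1}+X_{z})$. For
$f\in\Q\langle x_{0},x_{1}\rangle$, put
\[
\langle f\rangle=\sum_{a,b}\br{a}{f(X_{0},X_{1}+X_{z})}{b}.
\]
Since $P_{1}+P_{z}=1$, this element lies in $W$, and it is the class of $x_{1}f$.
Therefore $m$ lies in $W$ and is the class of $\eta$. By the first identity in the
proof of Lemma \ref{lem:sDm},
$D\langle f\rangle=\langle\delta_{\eta}f-\eta f+f\eta\rangle$. So $D$ preserves $W$,
and $w\mapsto Dw+mw$ is the coderivation of $W$ described in (G3). Its value $m$ at $1$
is primitive. Thus multiplication by $m$ is a coderivation, and so is $D|_{W}$. This
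gives (\ref{eq:goal}) with $D'=D|_{W}$ and $m'=m$.

\emph{The case $\chi=\eta^{1z}$.} Let $n$ be the weight of $\eta$. The components of
$\chi$ do not involve $X_{0}$. Write
\[
\sum_{a}\chi_{a}X_{a}=\sum_{a}X_{a}\chi_{a}
=\sum h(a_{0},\dots,a_{n})X_{a_{0}}\cdots X_{a_{n}}.
\]
By Lemma \ref{lem:cyclic}, $h$ is cyclically invariant. The first expression gives
\[
m=(-1)^{n}\sum h(a_{0},\dots,a_{n})P_{a_{0}}y_{1}P_{a_{1}}\cdots y_{1}P_{a_{n}}
\quad\text{and}\quad\sum_{a,b}\br{a}{X_{0}^{k-1}\chi_{b}}{b}=-y_{k}m,
\]
and the second gives $\sum_{a,b}\br{a}{\chi_{a}X_{0}^{k-1}}{b}=-my_{k}$. Hence
$Dy_{k}=[y_{k},m]$. So (\ref{eq:goal}) will hold with $D'=0$ and $m'=0$ once we show
that $\Delta m=1\otimes m$.

Let $\theta$ be the derivation of the subalgebra generated by $y_{1}$ and $P_{1}$ with
$\theta y_{1}=1$ and $\theta P_{1}=0$. By Taylor's formula,
$\Delta m=\sum_{j\geq0}y_{1}^{j}\otimes\theta^{j}m/j!$. The coefficient of
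$P_{b_{1}}y_{1}\cdots y_{1}P_{b_{n}}$ in $(-1)^{n}\theta m$ is
\[
\sum_{i=1}^{n}h(b_{1},\dots,b_{i},b_{i},\dots,b_{n})
=\sum_{i=1}^{n}h(b_{i+1},\dots,b_{n},b_{1},\dots,b_{i},b_{i}).
\]
On the other hand, the divergence in (G2) is represented by
$\sum h(b_{1},\dots,b_{n},b_{n})X_{b_{1}}\cdots X_{b_{n}}$. Its vanishing modulo cyclic
rotation says precisely that all these sums are zero. Thus $\theta m=0$.
\end{proof}

\section{\label{sec:duality}The duality map}

The duality map $\tau_{z}$ is the anti-automorphism of $\A$ with
\[
\tau_{z}(e_{0})=e_{z}-e_{1},\qquad\tau_{z}(e_{1})=e_{z}-e_{0},\qquad\tau_{z}(e_{z})=e_{z}.
\]
Let $g$ be the permutation $(0\;1)(z\;\infty)$. It acts on $V$ by the automorphism
$X_{a}\mapsto X_{g(a)}$. It acts on the Lie algebra of systems by the automorphism
given by $(g\chi)_{g(a)}=g(\chi_{a})$. The definitions give
\begin{equation}
gt=t,\qquad gt'=t',\qquad g\eta^{1z}=\eta^{0\infty},\qquad g\eta^{0\infty}=\eta^{1z}.\label{eq:g}
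\end{equation}
For $t'$, one adds $X_{1}+X_{z}$ to all four components of $gt'$.

\begin{thm}\label{thm:duality}
For every system $\chi$, we have $\tau_{z}\circ\partial_{\chi}\circ\tau_{z}=\partial_{g\chi}$.
\end{thm}

\begin{proof}
The transpose $\tau$ of $\tau_{z}$ is the anti-automorphism of $V$ with
$\tau X_{a}=-X_{g(a)}$. It is an involution, and $\tau f=-g(f)$ for
$f\in\mathfrak{l}$. Therefore $\tau\delta_{\chi}\tau=\delta_{g\chi}$. Conjugation by
$\tau$ turns left multiplication by $-\chi_{0}$ into right multiplication by
$(g\chi)_{1}$, and right multiplication by $\chi_{1}$ into left multiplication by
$-(g\chi)_{0}$. Hence $\tau s_{\chi}\tau=s_{g\chi}$.
\end{proof}

\section{\label{sec:application}An application to linear relations on
$\mathbb{P}^{1}\setminus\{0,1,\infty,z\}$}

Let $\ell_{j}$ be the dimension of the degree $j$ part of the free Lie algebra on two
generators. By Witt's formula, $\ell_{j}\sim2^{j}/j$.

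\begin{thm}\label{thm:main}
Let $r\geq0$, and suppose that $\mathfrak{g}$ contains an element $\eta\neq0$ of weight
$n$ and depth greater than $r$. Then
\[
\dim\,\R_{k}\big/\bigl(\R_{k}\cap(\N_{k}+\T_{k,r})\bigr)\ \geq\
\begin{cases}
1 & k=2n+1,\\
\ell_{k-2n-1} & k\geq4n+3.
\end{cases}
\]
\end{thm}

By (G4), this implies the theorem in the introduction; part (1) is the case $n=8$,
$r=0$. For the rest of the paper we fix $r$ and $\eta$, and put
\[
E=[\eta^{0\infty},[t,\eta^{1z}]]\in\mathfrak{e}.
\]
This system has weight $2n+1$.

\subsection{Reduction to a non-vanishing statement}

The first lemma is known \cite{HS2}. We include the short proof.

\begin{lem}\label{lem:reduction}
Let $\mathcal{B}$ be the span of the elements $u\shuffle v$ with
$u\in\A_{\{0,1\}}^{0}$ and $v\in\A_{\{0,z\}}^{0}$. Every $w\in\A^{0}$ of weight $k$ is
congruent modulo $\R_{k}$ to an element of $\mathcal{B}$ of weight $k$.
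\end{lem}

\begin{proof}
For a word $v\in\A_{\{0,z\}}^{0}$, rescaling the variables of integration by $z$ gives
\[
\frac{d}{dz}L(ve_{z})=\Bigl(\frac{1}{z-1}-\frac{1}{z}\Bigr)L(v),\qquad
\frac{d}{dz}L(ve_{0})=-\frac{L(v)}{z},
\]
where $v\neq1$ in the second formula. By (\ref{eq:diff}) and induction on $k$, there is
$w'\in\mathcal{B}$ of weight $k$, all of whose words contain $e_{z}$, such that
$\frac{d}{dz}L(w-w')$ is a constant multiple of $1/z$. As $z\to\infty$, the function
$L(w-w')$ tends to $L(w_{0})$, where $w_{0}$ is obtained from $w$ by setting $e_{z}=0$.
Hence the derivative is zero, and $L(w)=L(w'+w_{0})$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\chi$ be either $E$ or $[\beta,E]$, where $\beta$ is a homogeneous element of the
Lie algebra generated by $t$ and $t'$. Let $k$ be the weight of $\chi$. Then the
functional $\Lambda_{\chi}$ vanishes on $\N_{k}+\T_{k,r}$. If it also vanishes on
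$\R_{k}$, then $\Lambda_{\chi}=0$.
\end{prop}

\begin{proof}
Taking constant terms in Theorems \ref{thm:shuffle} and \ref{thm:stuffle}, we see that
$\Lambda_{\chi}$ kills the products $u\shuffle v$ and $u*v$ in the definition of
$\N_{k}$. Lemma \ref{lem:halves} and the Jacobi identity give
$E=[\eta^{1z},[t,\eta^{0\infty}]]$. So $gE=E$ and $g\chi=\chi$ by (\ref{eq:g}), and
$\Lambda_{\chi}$ kills $u-\tau_{z}(u)$ by Theorem \ref{thm:duality}. By Lemmas
\ref{lem:ideal} and \ref{lem:halves}, $\Lambda_{\chi}\in(X_{c})^{r+1}$ for $c=0,1,z$.
Thus $\Lambda_{\chi}$ kills $\T_{k,r}$, which contains the weight $k$ parts of
$\A_{\{0,1\}}$ and $\A_{\{0,z\}}$. This proves the first assertion, and shows that
$\Lambda_{\chi}$ kills $\mathcal{B}$.

If $\Lambda_{\chi}$ kills $\R_{k}$, it therefore kills $\A^{0}$, by Lemma
\ref{lem:reduction}. The shuffle algebra $\A$ is generated by $\A^{0}$, $e_{0}$ and
$e_{1}$. As $k\geq2$, we get $\Lambda_{\chi}=0$.
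\end{proof}

\subsection{The weight $2n+1$}

\begin{prop}\label{prop:nonzero}
$\Lambda_{E}\neq0$.
\end{prop}

\begin{proof}
Put $C=X_{1}+X_{z}$, $\alpha=(\eta^{1z})_{1}$ and
$\lambda=(\eta^{0\infty})_{0}=\eta(C,X_{0})$. Put also $N=[\alpha,X_{1}]$ and
$\kappa=[t,\eta^{1z}]$. With the representatives of Section \ref{sec:basic}, formula
(\ref{eq:bracket}) gives
\[
\kappa_{0}=0,\qquad\kappa_{1}=\delta_{t}\alpha,\qquad\kappa_{\infty}=-N,\qquad
E_{1}=\delta_{\eta^{0\infty}}\delta_{t}\alpha,\qquad E_{0}=-\delta_{\kappa}\lambda.
\]
We expand everything in the free generators $X_{0},C,X_{z}$ of $V$. Call a word
\emph{nested} if some $X_{z}$ in it has an $X_{0}$ somewhere to its left and an
$X_{0}$ somewhere to its right.

The element $E_{1}$ is obtained from $\alpha\in\Q\langle X_{1},X_{z}\rangle$ by
replacing one letter $X_{z}$ by $[[\lambda,X_{0}],X_{z}]$ in all possible ways. In each
resulting word, all letters $X_{0}$ come from the single factor $[\lambda,X_{0}]$,
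which is a polynomial in $X_{0}$ and $C$. So $E_{1}$ contains no nested word. It
remains to find a nested word in $\delta_{\kappa}\lambda$.

Extend $\ad$ to an algebra homomorphism $V\to\operatorname{End}(V)$. If
$f=\sum_{i}f_{i}Z_{i}$ is a Lie polynomial in free generators $Z_{i}$ and $\delta$ is a
derivation, then $\delta f=\sum_{i}\ad(f_{i})(\delta Z_{i})$, by induction on
brackets. Write $\lambda=\lambda_{0}X_{0}+\lambda_{C}C$. We have
$\delta_{\kappa}X_{0}=0$ and $\delta_{\kappa}C=-\delta_{\kappa}X_{\infty}=[X_{0}+C,N]$.
Hence
\[
\delta_{\kappa}\lambda=\ad(F)N=\sum F'\,N\,S(F''),\qquad F=\lambda_{C}(X_{0}+C),
\]
where $\sum F'\otimes F''$ is the coproduct of $F$ and $S$ is the antipode.

The element $N$ is a non-zero Lie polynomial of degree $n+1$ in $C$ and $X_{z}$, so
each of its words contains $X_{z}$. The map $f\otimes f'\mapsto fNf'$ is injective on
$\Q\langle X_{0},C\rangle^{\otimes2}$. Indeed, for words $f,f'$, the lexicographically
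largest word of $fNf'$ determines $f$ and $f'$ through the position of its first
$X_{z}$. So it suffices to find a term in the coproduct of $F$ with $X_{0}$ in both
factors.

The terms with second factor $X_{0}$ add up to $\nabla F\otimes X_{0}$, where $\nabla$
is the derivation with $\nabla X_{0}=1$ and $\nabla C=0$. Every word of the non-zero
Lie polynomial $\lambda$ contains both $X_{0}$ and $C$. The formula for $\delta f$,
applied to the derivation that counts the letters $C$, shows that $\lambda_{C}\neq0$.
Let $\mu$ be the part of $\lambda_{C}$ of highest degree $p\geq1$ in $X_{0}$. The part
of $\nabla F$ of degree $p$ in $X_{0}$ is $\nabla(\mu X_{0})$. If $j$ is maximal with
$\nabla^{j}\mu\neq0$, then $\nabla^{j+1}(\mu X_{0})=(j+1)\nabla^{j}\mu\neq0$. So
$\nabla(\mu X_{0})\neq0$, which gives the required term.
\end{proof}

Propositions \ref{prop:criterion} and \ref{prop:nonzero} prove Theorem \ref{thm:main}
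for $k=2n+1$.

\subsection{Large weights}

In this subsection we use the generators $X_{0},X_{1},X_{z}$ again, and write $f^{(i)}$
for the part of $f\in V$ of degree $i$ in $X_{1}$.

Modulo $(X_{1})$, the systems $t$ and $t'$ have the representatives
$(-X_{0},-X_{0},0,0)$ and $(0,X_{z},X_{z},0)$, and the corresponding derivations map
$V$ into $(X_{1})$. So, modulo $(X_{1})$, their iterated brackets are computed
componentwise, up to sign. Consequently, for every Lie polynomial $\gamma$ of degree
$j\geq2$ in $X_{0}$ and $X_{z}$, the Lie algebra generated by $t$ and $t'$ contains a
system $\beta(\gamma)$ of weight $j$ with
\[
\beta(\gamma)\equiv(0,\gamma,0,0)\pmod{(X_{1})}.
\]
We choose $\beta(\gamma)$ linearly in $\gamma$.

\begin{prop}\label{prop:many}
If $j\geq2n+2$ and $\gamma\neq0$, then $\Lambda_{[\beta(\gamma),E]}\neq0$.
\end{prop}

\begin{proof}
Choose the representative of $E$ with $E_{0}=0$. Its components lie in $(X_{1})$ by
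Lemmas \ref{lem:ideal} and \ref{lem:halves}, and $E_{1}=\Lambda_{E}\neq0$. Let $\rho$
be the least integer with $E_{1}^{(\rho)}\neq0$.

We claim that $E_{z},E_{\infty}\in(X_{1})^{\rho+1}$. Otherwise, let $i$ be the least
integer such that $E_{z}^{(i)}$ or $E_{\infty}^{(i)}$ is non-zero, so that
$1\leq i\leq\rho$. The equation $\sum_{a}[E_{a},X_{a}]=0$ gives
\[
[E_{z}^{(i)},X_{z}]-[E_{\infty}^{(i)},X_{0}+X_{z}]=0.
\]
By Lemma \ref{lem:cyclic} for the generators $X_{1},X_{z},X_{0}+X_{z}$, neither
$E_{z}^{(i)}$ nor $E_{\infty}^{(i)}$ involves $X_{1}$. This contradicts $i\geq1$ and
proves the claim. It follows that $\delta_{E}V\subset(X_{1})^{\rho+1}$.

By (\ref{eq:bracket}), we now have
\[
\Lambda_{[\beta(\gamma),E]}^{(\rho)}=\delta E_{1}^{(\rho)}-[\gamma,E_{1}^{(\rho)}],
\]
where $\delta$ is the derivation with $\delta X_{1}=[\gamma,X_{1}]$ and
$\delta X_{0}=\delta X_{z}=0$. The derivation $\delta-\ad\gamma$ kills $X_{1}$ and acts
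as $-\ad\gamma$ on $\Q\langle X_{0},X_{z}\rangle$. Regard $E_{1}^{(\rho)}$ as an element
of $\Q\langle X_{0},X_{z}\rangle^{\otimes(\rho+1)}$ by cutting words at the letters
$X_{1}$. Then
\[
\Lambda_{[\beta(\gamma),E]}^{(\rho)}=-\sum_{i=0}^{\rho}(\ad\gamma)_{i}\,E_{1}^{(\rho)},
\]
where $(\ad\gamma)_{i}$ acts on the $i$-th factor. In the $i$-th summand, the $i$-th
factor has degree at least $j$ and the others have degree at most $2n+1<j$. So the
summands cannot cancel.

Suppose that they all vanish. Since $E_{1}\in(X_{0})$, there is then a non-zero
homogeneous $f\in\Q\langle X_{0},X_{z}\rangle$ with $0<\deg f<j$ and $f\gamma=\gamma f$.
The lexicographically smallest words of $f$ and $\gamma$ commute, so they are powers of
a common word. Hence the smallest word of $\gamma$ is a proper power. This is
impossible, because the smallest word of a non-zero homogeneous Lie polynomial is a
Lyndon word \cite[Theorem 5.1]{Re}.
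\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\geq4n+3$]
Put $j=k-2n-1$. By Propositions \ref{prop:criterion} and \ref{prop:many}, the linear map
$\gamma\mapsto\Lambda_{[\beta(\gamma),E]}|_{\R_{k}}$ is injective on a space of
dimension $\ell_{j}$. Its values are functionals vanishing on
$\R_{k}\cap(\N_{k}+\T_{k,r})$.
\end{proof}

\end{document}
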